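\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ls}{L^\star}

\title{Ergodicity, Identifiability, and Universal Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision strategy is universal for a class of ergodic processes if, in every
model of the class, its time-average loss is almost surely as small as the mean
loss that could be achieved by knowing the model. Under partial information the
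loss cannot be evaluated from the data, and universal strategies have been known
only for special observation structures. This paper determines when they exist,
for continuous losses on compact spaces. The decisions may affect the
observations and a resettable state. Our main result concerns closed classes,
such as the class of all ergodic signals seen through a given channel with
memory, and countable unions of them. For these, identifiability is the only
obstruction: a universal strategy exists if and only if one could act optimally
after being told the law of the observations. No mixing rate, filter stability
or unbiased estimate of the loss is needed. When a closed class is not
identifiable, a single strategy attains the exact minimax loss almost surely, for
all observation laws at once. Both results follow from a necessary and sufficient
condition that applies to arbitrary classes. For prediction through a memoryless
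channel, we also show that a universal strategy exists precisely when every
ergodic input admits a pathwise optimal strategy.
\end{abstract}

\section{Introduction}

Let $X=(X_k)_{k\in\mathbb Z}$ be a stationary ergodic process that is revealed
one term at a time. Just before $X_k$ appears we take a decision $u_k$, at a cost
$l(u_k,X_k)$, and we are judged by the average
\[
 L_N(\bu)=\frac1N\sum_{k=1}^N l(u_k,X_k).
\]
Assume that signal and decisions take values in compact metric spaces and that
$l$ is continuous. If the law $\theta$ of the process is known, the least mean
loss that can be sustained in the long run is a number $\Ls(\theta)$, the Bayes
risk. What is lost if $\theta$ is not known? A classical theorem says that
nothing is.

\begin{theorem}[Algoet \cite{Alg94}]\label{thm:algoet}
There is a strategy $\bu$ such that $L_N(\bu)\to\Ls(\theta)$ $\theta$-a.s.\ for
every stationary ergodic law $\theta$.
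\end{theorem}

Such strategies are called universal. One reason for their existence is that the
loss that any candidate rule would have incurred can be computed from the data.
Rules can therefore be compared, and the best ones followed; see also
\cite{GLM99}.

Now suppose that only a second process $Y$ is observed, and let $\theta$ be the
joint law of $(X,Y)$. The losses are hidden, so rules can no longer be compared.
The known universal schemes repair this by estimating the loss without bias or by
inverting a channel matrix \cite{WM04,Nob03,MW08}, which requires special noise.
In his study of pathwise optimality under partial information, van Handel
\cite[footnote 1]{vH14} asked what conditions are needed in general for universal
strategies to exist. Two different things can go wrong.

\begin{example}\label{ex:nonid}
Let $X$ be binary, $Y_k=X_k+X_{k-1}\bmod 2$, and $l(u,x)=|u-x|$. The signals
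$X\equiv0$ and $X\equiv1$ both have Bayes risk zero. They produce the same
observations and call for opposite decisions, so no strategy serves both.
\end{example}

\begin{example}[cf.\ \cite{Cov73,DP94}]\label{ex:rational}
For $p\in[0,1]$, let $Y$ be i.i.d.\ Bernoulli$(p)$ and let
$X_k=\mathbf 1_{\mathbb Q}(p)$ for all $k$. Take $l(u,x)=|u-x|$ with
$u\in[0,1]$. The law of $Y$ now determines the model. But a universal strategy
would make the polynomials $p\mapsto\E_p[\frac1N\sum_{k\le N}u_k]$ converge
pointwise to $\mathbf 1_{\mathbb Q}$, which is impossible by Baire's theorem.
\end{example}

In the first example the necessary information is not in the data. In the second
it is there, but cannot be extracted in finite time. The main aim of this paper
is to show that the second phenomenon disappears under a mild closure property,
which holds for the usual models of noisy observation.

\subsection{The dynamical system setting}

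As in \cite{vH14}, it is convenient to work with a dynamical system. Let $T$ be a
homeomorphism of a compact metric space $\Omega$. A \emph{model} is an ergodic
invariant probability measure $\theta$, and all that is known about it is that it
belongs to a class $\Theta$. In a \emph{passive} problem we take a decision $u_k$
at time $k$, pay $\ell(u_k,T^k\omega)$, and then observe $Y_k=h(T^k\omega)$. The
problem above is the case where $T$ is the shift on the path space of $(X,Y)$.
The loss may depend on the whole path, so filtering and denoising with a delay
are included along with prediction.

Our results do not require the problem to be passive. The observation may depend
on the decision, as it does in bandit problems and sensor scheduling, and the
decisions may drive a state, provided that it can be reset. In all cases a model
$\theta$ determines an \emph{observation law} $\theta_Y$. In a passive problem
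this is the law of $Y$. In general it is the law of what one sees when the
decisions are taken at random.

\subsection{Some representative results}

The closure property that we need was introduced by Ryabko \cite{Rya12} in the
context of hypothesis testing.

\begin{definition}\label{def:closed}
A class $\Theta$ is \emph{closed} if, for every weak limit $\mu$ of members of
$\Theta$, almost every ergodic component of $\mu$ belongs to $\Theta$. It is
\emph{$\sigma$-closed} if it is a countable union of closed classes.
\end{definition}

The limit $\mu$ need not be ergodic. Closed classes can thus be very large, and
the ergodic theorem need not hold on them at any uniform rate. For example, the
class of all ergodic signals observed through a given continuous ergodic channel
is closed, whatever the memory of the channel.

\begin{definition}\label{def:ident}
A class $\Theta$ is \emph{identifiable} for a given loss if for every $\nu$ there
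is a strategy $\bu^\nu$ such that $\E_\theta[L_N(\bu^\nu)]\to\Ls(\theta)$ for all
$\theta\in\Theta$ with $\theta_Y=\nu$.
\end{definition}

This asks only that the problem be solvable in the mean by someone who has been
told the exact law of the observations. It is plainly necessary for universality,
and it is automatic if $\theta_Y$ determines $\theta$.

\begin{theorem}\label{thm:main}
A $\sigma$-closed class $\Theta$ admits a universal strategy if and only if it is
identifiable. In that case there is a strategy $\bu$ such that
$L_N(\bu)\to\Ls(\theta)$ $\theta$-a.s.\ for every $\theta\in\Theta$.
\end{theorem}

For instance, a bounded ergodic signal of unknown law, observed in independent
Gaussian noise whose bounded spectral density is also unknown, can be filtered
asymptotically as well as if both laws were known (Example \ref{ex:gauss}). When
identifiability fails, we obtain instead the exact minimax loss (Corollary
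\ref{cor:minimax}). All these results are derived from Theorem \ref{thm:master},
which describes the attainable losses for a completely arbitrary class.

Our last result connects universality with the problem studied in
\cite{WM04,vH14}. In a passive problem, a strategy $\bu$ is \emph{pathwise
optimal} in the model $\theta$ if
$\liminf_N\{L_N(\bv)-L_N(\bu)\}\ge0$ a.s.\ for every strategy $\bv$. Such
strategies need not exist even when $\theta$ is known, and the existence theorems
of \cite{WM04,vH14} rest on conditional mixing assumptions. For memoryless
channels the two problems turn out to have the same answer.

Let $\Phi$ be a weakly continuous kernel from a compact metric space $E$ to a
compact metric space $F$. Let $\Theta_\Phi$ be the class of models in which $X$
is any ergodic $E$-valued process and, given $X$, the $Y_k$ are independent with
laws $\Phi(X_k,\cdot\,)$. Write $l(u,p)=\int l(u,x)\,p(dx)$.

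\begin{theorem}\label{thm:memoryless}
Consider the loss $l(u_k,X_k)$, where $u_k$ is based on $Y_1,\dots,Y_{k-1}$. The
following are equivalent.
\begin{enumerate}
\item For every probability $q$ on $F$, some decision $u$ minimizes $l(u,p)$
simultaneously for all probabilities $p$ on $E$ with $p\Phi=q$.
\item The class $\Theta_\Phi$ admits a universal strategy.
\item Every model in $\Theta_\Phi$ admits a pathwise optimal strategy.
\item There is one strategy that is pathwise optimal in every model in
$\Theta_\Phi$.
\end{enumerate}
\end{theorem}

We note what is not achieved. The losses are bounded and continuous. The
strategies are obtained from a minimax theorem, and no claim is made about their
computational cost or their rate of convergence.

\subsection{Organization of this paper}

Section \ref{sec:results} contains the general setting and the main results.
Section \ref{sec:verify} shows how to check closedness and identifiability, and
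compares our conditions with earlier ones. The proofs are in section
\ref{sec:proofs}.

\section{Main results}\label{sec:results}

\subsection{Basic setup and notation}

The following objects are fixed throughout.
\begin{itemize}
\item Compact metric spaces $\Omega$, $U$ (decisions), $F$ (observations) and $Z$
(states), and a homeomorphism $T:\Omega\to\Omega$.
\item Continuous maps $\ell$, $h$, $G$ from $Z\times U\times\Omega$ to $[0,1]$,
$F$, $Z$, respectively.
\item A state $z^\circ$ and a \emph{reset} decision $u^\circ$ such that
$G(z,u^\circ,\omega)=z^\circ$ for all $z,\omega$.
\end{itemize}
Starting from $z_1=z^\circ$, the decisions $u_1,u_2,\dots$ produce
\[
 Y_k=h(z_k,u_k,T^k\omega),\qquad z_{k+1}=G(z_k,u_k,T^k\omega),\qquad
 L_N(\bu)=\frac1N\sum_{k=1}^N\ell(z_k,u_k,T^k\omega).
\]
If $Z$ is a single point, the reset assumption is void. The problem is passive
if, in addition, $h$ does not depend on $u$.

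A \emph{strategy} $\bu$ chooses $u_k$ as a measurable function of
$Y_1,\dots,Y_{k-1}$ and of a random seed independent of $\omega$. It is
\emph{continuous} if, for each $N$, the law of $(u_1,\dots,u_N)$ given $\omega$
is weakly continuous in $\omega$. When $F$ is finite, every strategy is
continuous. Indeed, $Y_1,\dots,Y_N$ are then uniformly locally constant functions
of $(\omega,u_1,\dots,u_N)$, so that nearby $\omega$ lead to the same decisions.

Let $\cP$ be the compact convex set of $T$-invariant probability measures, with
the weak topology, and let $\cP_e$ be the set of ergodic ones. We write
\[
 \mu(\varphi)=\int\varphi\,d\mu,\qquad
 A_N\varphi=\frac1N\sum_{j=0}^{N-1}\varphi\circ T^j.
\]
The ergodic decomposition of $\mu\in\cP$ is denoted by $W_\mu$. It is the unique
probability on $\cP_e$ with barycenter $\mu$. By uniqueness,
$W_\mu=\int W_\eta\,\pi(d\eta)$ whenever $\pi$ is a probability on $\cP$ with
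barycenter $\mu$.

A \emph{plan} $g$ of length $b$ is a continuous strategy for the first $b$ steps
whose last decision is $u^\circ$. Its \emph{cost}
$f_g(\omega)=\E[L_b(g)\,|\,\omega]$ is a continuous function of $\omega$. Since a
plan returns the state to $z^\circ$, plans can be run one after another. The
\emph{Bayes risk} is
\[
 \Ls(\mu)=\inf_g\mu(f_g),\qquad \mu\in\cP.
\]
It is concave and upper semicontinuous. The next lemma justifies its name.

\begin{lemma}\label{lem:bayes}
For every $\mu\in\cP$ and every strategy, $\E_\mu[L_N(\bu)]\ge\Ls(\mu)-1/N$.
Moreover, $\inf_\bu\limsup_N\E_\mu[L_N(\bu)]=\Ls(\mu)$.
\end{lemma}

\begin{proof}
Repeating a plan $g$ gives $\E_\mu[L_N]\to\mu(f_g)$, so it suffices to prove the
first claim. Replace $u_N$ by $u^\circ$, which changes $L_N$ by at most $1/N$.
Then fix a value of the seed for which the mean loss is no larger. Now
$u_k=\sigma_k(Y_1,\dots,Y_{k-1})$ with $\sigma_k$ measurable.

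For $k=N-1,\dots,1$ in turn, we replace $\sigma_k$ by a kernel
$y\mapsto\sum_i\varphi_i(y)\delta_{a_i}$, where $(\varphi_i)$ is a finite
continuous partition of unity. Once the later decisions have this form, the
conditional mean of $L_N$ given $(\omega,u_1,\dots,u_k)$ is uniformly continuous.
Choose points $a_i$ in the cells $B_i$ of a fine Borel partition of $U$, and let
$\varphi_i$ approximate $\mathbf 1_{\sigma_k\in B_i}$ in $L^1$ of the law of
$(Y_1,\dots,Y_{k-1})$. The mean loss then changes by as little as we wish. The
end result is a plan.
\end{proof}

\begin{definition}
Let $\Theta\subseteq\cP_e$. A strategy \emph{attains} a function $V$ on $\Theta$
if
\[
 \limsup_{N\to\infty}L_N(\bu)\le V(\theta)\quad\theta\text{-a.s.}
 \qquad\text{for every }\theta\in\Theta.
\]
It is \emph{universal} for $\Theta$ if it attains $\Ls$ on $\Theta$.
\end{definition}

By Lemma \ref{lem:bayes} and bounded convergence, a universal strategy satisfies
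$L_N(\bu)\to\Ls(\theta)$ in $L^1$ for every $\theta\in\Theta$.

It remains to define the observation law. Fix a probability $\lambda$ on $U$ with
full support and $\lambda\{u^\circ\}>0$. Let $(u_k)_{k\in\mathbb Z}$ be i.i.d.\
with law $\lambda$, independent of $\omega\sim\mu$. Resets occur arbitrarily far
in the past, so $z_k$ and $Y_k$ are defined for all $k\in\mathbb Z$. We let
$\mu_Y$ be the law of $(u_k,Y_k)_{k\in\mathbb Z}$. The map $\mu\mapsto\mu_Y$ is
affine. It is continuous, because for almost every decision sequence each $Y_k$
is continuous in $\omega$. It preserves ergodicity, because the product of an
ergodic system and a Bernoulli shift is ergodic. We call
$\Theta_\nu=\{\theta\in\Theta:\theta_Y=\nu\}$ a \emph{fiber} of $\Theta$.

\subsection{Arbitrary classes}

We begin with the general theorem from which the others are derived. No
assumption is made on $\Theta$ or $V$.

\begin{theorem}\label{thm:master}
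Let $\Theta\subseteq\cP_e$ and $V:\Theta\to\mathbb R$. The following are
equivalent.
\begin{enumerate}
\item Some continuous strategy attains $V$ on $\Theta$.
\item There are bounded, lower semicontinuous, affine functions
$\chi_1\ge\chi_2\ge\cdots\ge\Ls$ on $\cP$ such that $\lim_n\chi_n\le V$ on
$\Theta$.
\end{enumerate}
\end{theorem}

The case $V=\Ls$ characterizes the classes that admit a continuous universal
strategy. When $F$ is finite, it characterizes those that admit any universal
strategy. Note that $\Ls$ is always an infimum of continuous affine functions.
What matters is whether it can be approached on $\Theta$ by a single decreasing
sequence, which stays above $\Ls$ on \emph{all} of $\cP$. The nonergodic measures
enter here as priors on the unknown model.

\subsection{Closed classes}

For closed classes the condition simplifies considerably. Call $V$ a
\emph{benchmark} if $V(\theta)=\inf_{\varphi\in\mathcal C}\theta(\varphi)$ for
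some nonempty family $\mathcal C\subseteq C(\Omega)$. The Bayes risk is a
benchmark, and so is the risk of the best plan in any prescribed family.

\begin{theorem}\label{thm:closed}
Let $\Theta$ be $\sigma$-closed and let $V$ be a benchmark. The following are
equivalent.
\begin{enumerate}
\item Some strategy attains $V$ on $\Theta$.
\item For every $\nu$ there is a strategy $\bu^\nu$ with
$\limsup_N\E_\theta[L_N(\bu^\nu)]\le V(\theta)$ for all $\theta\in\Theta_\nu$.
\item For every probability $W$ carried by a single fiber of $\Theta$,
\[
 \Ls\Big(\int\theta\,W(d\theta)\Big)\le\int V(\theta)\,W(d\theta).
\]
\end{enumerate}
When these conditions hold, the strategy in 1 can be chosen to be continuous.
\end{theorem}

Taking $V=\Ls$ gives the first assertion of Theorem \ref{thm:main}. Three things
are gained in passing from condition 3 to condition 1. The prior disappears, the
observation law need no longer be known, and a bound in the mean becomes a bound
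along almost every path. None of this is automatic for general classes. Example
\ref{ex:rational} satisfies condition 2 but not condition 1. Yao \cite{Yao26} has
constructed two families of ergodic processes that can be told apart in
probability but not almost surely. With the label of the family as the hidden
signal, this gives a class that has a universal strategy in the mean but not
almost surely.

If $\Theta$ is not identifiable, one can still ask for the best guarantee that is
compatible with the observations. For a closed class, put
\[
 K=\{\mu\in\cP:W_\mu(\Theta)=1\},\qquad
 \bar L(\nu)=\sup\{\Ls(\mu):\mu\in K,\ \mu_Y=\nu\}.
\]

\begin{corollary}\label{cor:minimax}
Let $\Theta$ be closed. There is a strategy $\bu$ such that
\[
 \limsup_{N\to\infty}L_N(\bu)\le\bar L(\theta_Y)\quad\theta\text{-a.s.}
 \qquad\text{for every }\theta\in\Theta.
\]
This cannot be improved on any fiber: every strategy $\bv$ satisfies
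\[
 \sup_{\theta\in\Theta_\nu}\limsup_{N\to\infty}\E_\theta[L_N(\bv)]\ge\bar L(\nu)
 \qquad\text{whenever }\Theta_\nu\neq\varnothing.
\]
\end{corollary}

If all losses are considered at once, Definition \ref{def:ident} reduces to
identifiability in the usual statistical sense.

\begin{corollary}\label{cor:all}
In a passive problem, a $\sigma$-closed class $\Theta$ admits a universal
strategy for every choice of $U$ and $\ell$ if and only if
$\theta\mapsto\theta_Y$ is injective on $\Theta$.
\end{corollary}

\begin{remark}[Individual sequences]\label{rem:indiv}
When $\Theta=\cP_e$, the point $\omega$ need not be random. If the conditions of
Theorem \ref{thm:closed} hold, there is a strategy such that for \emph{every}
$\omega\in\Omega$, almost surely with respect to the seed,
\[
 \limsup_{N\to\infty}L_N(\bu)\le
 \inf_{\varphi\in\mathcal C}\limsup_{N\to\infty}A_N\varphi(\omega).
\]
This is proved at the end of section \ref{sec:pfclosed}.
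\end{remark}

\section{Closedness and identifiability}\label{sec:verify}

\subsection{Channels with memory}

Let $E$ be a compact metric space, and let $T$ be the shift on
$\Omega=(E\times F)^{\mathbb Z}$. By a \emph{channel} we mean a weakly continuous
kernel $\kappa$ from $E^{\mathbb Z}$ to $F^{\mathbb Z}$ that commutes with the
shift, such that the joint law $\rho\otimes\kappa$ is ergodic for every ergodic
input law $\rho$. The last requirement holds whenever $Y$ is a stationary
function of $X$ and of an independent weakly mixing noise. Memoryless channels,
channels with intersymbol interference, and channels modulated by an independent
irreducible aperiodic finite Markov chain are of this type.

\begin{lemma}\label{lem:channel}
Let $(\kappa_\alpha)$ be a family of channels indexed by a compact metric space,
such that $(\alpha,x)\mapsto\kappa_\alpha(x,\cdot\,)$ is weakly continuous. The
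class of all $\rho\otimes\kappa_\alpha$ with $\rho$ ergodic is closed.
\end{lemma}

\begin{proof}
By compactness and continuity, every limit point has the form
$\rho\otimes\kappa_\alpha$ with $\rho$ stationary. Its ergodic components are the
laws $\rho'\otimes\kappa_\alpha$, where $\rho'$ is an ergodic component of
$\rho$.
\end{proof}

Thus a channel admits universal strategies for all losses if and only if distinct
ergodic inputs have distinct output laws. In the next two examples
$F=[-\infty,\infty]$.

\begin{example}[Dependent additive noise]\label{ex:add}
Let $Y_k=X_k+\xi_k$, where $X$ is any ergodic process in $[-1,1]$ and $\xi$ is an
independent weakly mixing real process of known law. Nothing is assumed about its
tails or its rate of mixing. The finite-dimensional characteristic functions of
$\xi$ do not vanish near the origin, so the law of $Y$ determines those of $X$
near the origin. As $X$ is bounded, this determines its law. Hence there is a
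universal strategy for every loss.
\end{example}

\begin{example}[Gaussian noise of unknown spectrum]\label{ex:gauss}
Now let $\xi$ be a centered stationary Gaussian process with an unknown bounded
spectral density. Such a process is mixing. The densities bounded by $M$ form a
weak$^*$ compact set, on which the law of $\xi$ depends continuously. By Lemma
\ref{lem:channel}, the class is $\sigma$-closed. If $\Gamma$ is the covariance
matrix of $(\xi_1,\dots,\xi_n)$, then for $t\in\mathbb R^n$
\[
 \log\E\big[e^{s(t_1Y_1+\dots+t_nY_n)}\big]
 =\tfrac12s^2\langle t,\Gamma t\rangle+O(s)\qquad(s\to\infty).
\]
So the law of $Y$ determines the law of $\xi$, and then that of $X$. Again there
is a universal strategy for every loss.
\end{example}

\subsection{Decisions that affect the observations}

The class $\cP_e$ of all models is closed. If $\theta(f_g)$ depends only on
$\theta_Y$ for every plan $g$, then condition 3 of Theorem \ref{thm:closed} holds
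with equality for $V=\Ls$, and a universal strategy for $\cP_e$ exists.

\begin{example}[Observed losses]
Suppose that $U$ is finite and that the loss at time $k$ is a function of
$(u_k,Y_k)$. The law of the decisions and observations under a plan is obtained
from $\theta_Y$ by conditioning on $u_0=u^\circ$ and multiplying by a density
that does not involve $\theta$. So the criterion applies. In particular, in a
restless bandit problem with bounded, jointly stationary and ergodic arms, one
can do as well as the best switching policy designed for their law.
\end{example}

\begin{example}[One sensor at a time]
Let $X_k\in\{0,1\}^d$. At each time we predict the whole vector $X_k$ and select
one coordinate to be observed. The loss is the fraction of wrongly predicted
coordinates. It is not observed, and $\theta_Y$ does not determine $\theta$,
because two coordinates are never seen at the same time. However, the probability
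that a plan errs in a given coordinate at a given time depends only on joint laws
that involve one coordinate at each time. These are determined by $\theta_Y$.
Hence one strategy is universal for all ergodic signals.
\end{example}

\subsection{Pathwise optimality}

In a passive problem, $\Ls(\theta)$ is the least mean loss of a decision based on
finitely many past observations, and agrees with the optimal loss in \cite{vH14}.
It is shown there (sections 2.2 and 3.1) that $\liminf_NL_N(\bv)\ge\Ls(\theta)$
a.s.\ for every strategy $\bv$, provided the model is a conditional
$K$-automorphism relative to the past observations. A universal strategy is
therefore pathwise optimal in each such model of its class.

Theorem \ref{thm:memoryless} reaches this conclusion with no mixing assumption.
Its first condition holds for every loss when $p\mapsto p\Phi$ is injective. Van
Handel \cite[section 3.4]{vH14} observed that informative observations ensure
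pathwise optimality for finite-state hidden Markov models, and noted that the
argument did not seem to go further. The theorem extends this conclusion to all
ergodic signals. It does not extend to all channels.

\begin{example}
Let $X$ be binary. Put $Y_k=X_k$ if $X_k=X_{k-1}$, and $Y_k=*$ otherwise. The
only ergodic input with $Y\equiv*$ is the alternating one. Every other ergodic
input can be read off from $Y$ by one fixed rule. By Corollary \ref{cor:all},
universal strategies exist for all losses. Yet the alternating input with
quadratic loss is the example of Weissman and Merhav in which no pathwise optimal
strategy exists (see \cite[section 1]{vH14}).
\end{example}

\subsection{Relation to earlier work}

\subsubsection*{Algoet, Weissman, Merhav, and Nobel}

Under full information the fibers are single models, and Theorem \ref{thm:main}
gives Theorem \ref{thm:algoet}, with randomized decisions. Weissman and Merhav
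\cite{WM04} treat binary signals in binary or additive noise. Nobel \cite{Nob03}
treats quadratic loss in additive martingale difference noise. He allows
unbounded variables, which we do not. Moon and Weissman \cite{MW08} construct
universal filters for invertible memoryless channels, and Zhang and Weissman
\cite{ZW05} denoise through certain channels with memory. These schemes are
explicit, and each uses the particular structure of the noise.

For noncausal denoising, Gemelos, Sigurjonsson and Weissman \cite{GSW06} attain
the minimax loss over a family of memoryless channels. Frey, Manton and Zhu
\cite{FMZ26} also treat unknown channels, and give a consistency criterion for
countable families. Corollary \ref{cor:minimax} is a sequential counterpart of
the result of \cite{GSW06} for arbitrary closed classes.

\subsubsection*{Partial monitoring and control}

The quantity $\bar L$ is the analogue for ergodic processes of the optimal
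guarantee of Rustichini \cite{Rus99} for finite repeated games with memoryless
signals; see also \cite{LMS08}. That theory compares with constant actions, and
the adversary is unconstrained. Here the comparison is with policies of arbitrary
memory, and the class may be defined by constraints that hold only
asymptotically, at an unknown rate. The minimax passage from priors to a single
strategy is classical, and is used for partial monitoring in \cite{LS19}. The
grouping of times by forecast in section \ref{sec:pfmem} is a calibration
argument in the spirit of \cite{Per11}. With observed losses, optimal policies
have been learned for restless Markov bandits \cite{ORAM14} and for certain
countable classes of controlled processes \cite{RH08}.

\subsubsection*{Hypothesis testing}

Topological conditions for consistent inference go back to Dembo and Peres
\cite{DP94}, and were developed for ergodic processes by Nobel \cite{Nob06} and
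Ryabko \cite{Rya12}. A decision problem is not solved by estimating the model in
the weak topology: $\Ls$ is only upper semicontinuous, so a plan that is optimal
for a nearby model can be poor for the true one. Our strategies do not estimate
the model at all. They run a fixed sequence of randomized plans on a fixed
schedule.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:master}}

We first prove $1\Rightarrow2$. Let $\bu$ be a continuous strategy that attains
$V$, and put
\[
 \chi_n(\mu)=\E_\mu\Big[\sup_{N\ge n}L_N(\bu)\Big].
\]
These functions are bounded and affine, and they decrease with $n$. For each
$n'$, the conditional mean of $\max_{n\le N\le n'}L_N(\bu)$ given $\omega$ is
continuous in $\omega$. So $\chi_n$ is an increasing limit of continuous
functions, and is lower semicontinuous. Lemma \ref{lem:bayes} gives
$\chi_n\ge\Ls$. Finally,
$\lim_n\chi_n(\theta)=\E_\theta[\limsup_NL_N(\bu)]\le V(\theta)$ on $\Theta$.

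The converse has two steps. The minimax theorem provides a randomized plan whose
risk is nearly below $\chi_n$ in all models at once. We then turn this inequality
between means into an inequality along every orbit. For the second step, we need
to represent $\chi_n$ by a function on $\Omega$. We start from a standard fact.

\begin{lemma}\label{lem:unif}
Let $\varphi:\Omega\to[-\infty,\infty)$ be upper semicontinuous, with
$\mu(\varphi)<c$ for all $\mu\in\cP$. Then $A_M\varphi<c$ everywhere on $\Omega$
for all large $M$.
\end{lemma}

\begin{proof}
Otherwise $A_{M_j}\varphi(\omega_j)\ge c$ with $M_j\to\infty$. A limit point
$\mu$ of the empirical measures of these orbit segments is invariant, and
$\mu(\varphi)\ge c$ by upper semicontinuity.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\chi:\cP\to\mathbb R$ be bounded, lower semicontinuous and affine. There is
a lower semicontinuous $H:\Omega\to(-\infty,\infty]$ such that
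$\chi(\mu)=\mu(H)$ for all $\mu\in\cP$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $\varphi\in C(\Omega)$ with
$\mu(\varphi)<\chi(\mu)$ for all $\mu\in\cP$. We first approximate $\chi$
monotonically by elements of $\mathcal A$, following a standard argument of
convexity theory \cite[Chapter I]{Alf71}.

Suppose that $C\subset\cP\times\mathbb R$ is nonempty, compact and convex, and
that $r<\chi(\mu)$ for all $(\mu,r)\in C$. By the Hahn--Banach theorem, there are
$\psi\in C(\Omega)$ and $b,c\in\mathbb R$ such that $\mu(\psi)+br<c$ on $C$ and
$\mu(\psi)+br>c$ on the closed convex epigraph of $\chi$. Comparing
$(\mu,r)\in C$ with $(\mu,\chi(\mu))$ shows that $b>0$. Thus
$\varphi=(c-\psi)/b$ belongs to $\mathcal A$, and $r<\mu(\varphi)$ for all
$(\mu,r)\in C$.

Taking $C$ to be a point gives
$\chi(\mu)=\sup_{\varphi\in\mathcal A}\mu(\varphi)$. Next, given two elements of
$\mathcal A$, take $C$ to be the convex hull of the graphs of their integrals.
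This set is compact, and it lies strictly below $\chi$ because $\chi$ is affine.
So the two integrals are strictly dominated by the integral of a third element of
$\mathcal A$. As $\mathcal A$ is separable, we obtain $\varphi_n\in\mathcal A$
such that $\mu(\varphi_n)$ increases strictly to $\chi(\mu)$ for every $\mu$.

By Lemma \ref{lem:unif}, there are $M_n$ such that the continuous functions
$d_n=A_{M_n}(\varphi_{n+1}-\varphi_n)$ are nonnegative. The function
$H=\varphi_1+\sum_nd_n$ is lower semicontinuous, and
$\mu(H)=\lim_n\mu(\varphi_n)=\chi(\mu)$ by monotone convergence.
\end{proof}

The next proposition constructs the strategy. Its lower bound will be used only
in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:build}
Let $\chi_n\ge\Ls$, $n\ge1$, be bounded lower semicontinuous affine functions on
$\cP$. Let $H_i:\Omega\to(-\infty,\infty]$ be lower semicontinuous and
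$J_i:\Omega\to[-\infty,\infty)$ be upper semicontinuous, with
\[
 \mu(J_i)\le\Ls(\mu),\qquad \chi_n(\mu)\le\mu(H_i)
 \qquad\text{for all }\mu\in\cP\text{ and }n\ge i\ge1.
\]
There is a continuous strategy $\bu$ such that for every $\omega$ and $i$, almost
surely with respect to the seed,
\[
 \liminf_NA_NJ_i(\omega)\le\liminf_NL_N(\bu)\le
 \limsup_NL_N(\bu)\le\limsup_NA_NH_i(\omega).
\]
\end{proposition}

\begin{proof}
\emph{Choice of plans.} Let $\mathcal F$ be the set of finite convex combinations
of costs of plans. The expression $\mu(f)-\chi_n(\mu)$ is affine in
$f\in\mathcal F$. It is affine and upper semicontinuous in $\mu$, which ranges
over a compact convex set. Under these conditions the minimax theorem of Fan
\cite{Fan53} allows us to exchange infimum and maximum:
\[
 \inf_{f\in\mathcal F}\max_{\mu\in\cP}\{\mu(f)-\chi_n(\mu)\}
 =\max_{\mu\in\cP}\{\Ls(\mu)-\chi_n(\mu)\}\le0.
\]
So there is $f^n=\sum_gt^n_gf_g\in\mathcal F$ with $\mu(f^n)<\chi_n(\mu)+1/n$ for
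all $\mu$. Let $b_n$ be the largest length of a plan in this sum. For $i\le n$ we
have $\mu(f^n-H_i)<1/n$ and $\mu(J_i-f^n)\le0$ on $\cP$. By Lemma \ref{lem:unif},
we can choose $M_n\ge2nb_n$ so that
\begin{equation}\label{eq:dom}
 A_{M_n}J_i-\frac1n\le A_{M_n}f^n\le A_{M_n}H_i+\frac1n
 \qquad\text{on }\Omega,\text{ for all }i\le n.
\end{equation}

\emph{Rounds.} A round of type $n$ lasts $M_n$ steps and uses fresh
randomization. Draw a plan $g$ with probability $t^n_g$, and let $b$ be its
length. Draw $s$ uniformly from $\{0,\dots,b-1\}$. Play $u^\circ$ for $s$ steps,
then run as many complete copies of $g$ as fit into the round, and then play
$u^\circ$ until the round ends. Every round, and every copy of $g$, starts and
ends in the state $z^\circ$.

Fix $\omega$, and suppose that the round occupies the times $a+1,\dots,a+M_n$.
Given $g$, for each $j$ with $a\le j\le a+M_n-b$ there is probability $1/b$ that
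a copy occupies the times $j+1,\dots,j+b$. Such a copy has mean total loss
$bf_g(T^j\omega)$. Fewer than $2b$ steps lie outside the copies. The mean total
loss $R$ of the round therefore satisfies
\[
 \bigg|R-\sum_{j=a}^{a+M_n-1}f^n(T^j\omega)\bigg|\le2b_n\le\frac{M_n}{n}.
\]
Together with \eqref{eq:dom}, this gives for $i\le n$
\begin{equation}\label{eq:round}
 \sum_{j=a}^{a+M_n-1}J_i(T^j\omega)-\frac{2M_n}{n}\le R\le
 \sum_{j=a}^{a+M_n-1}H_i(T^j\omega)+\frac{2M_n}{n}.
\end{equation}

\emph{The schedule.} Play finitely many rounds of type 1, then finitely many of
type 2, and so on, passing to type $n\ge2$ only when at least $M_n^2$ steps have
elapsed. This strategy is continuous. Let $e_r$ be the time at which the $r$th
round ends, and put $D_r=e_r-e_{r-1}$. For all large $r$ we have
$D_r\le\sqrt{e_{r-1}}$. Hence $e_r/e_{r-1}\to1$, and for large $r$
\[
 \frac{D_r^2}{e_r^2}\le\frac{D_r}{e_r^{3/2}}\le\sum_{e_{r-1}<k\le e_r}k^{-3/2},
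\]
which is summable in $r$. Given $\omega$, the total losses of the rounds are
independent, and the $r$th lies in $[0,D_r]$. By Kolmogorov's strong law, the sum
of the first $r$ of them differs from its mean by $o(e_r)$ almost surely.

Now fix $i$ and sum \eqref{eq:round} over the rounds of type at least $i$. The
error terms add up to $o(e_r)$, because the types tend to infinity. Only finitely
many rounds are omitted, and $H_i$ is bounded below while $J_i$ is bounded above.
This proves the claim along the times $e_r$. It follows for all times because
$e_r/e_{r-1}\to1$ and the loss is bounded.
\end{proof}

We can now prove $2\Rightarrow1$. By Lemma \ref{lem:lift}, write
$\chi_i(\mu)=\mu(H_i)$. Since the sequence $(\chi_n)$ decreases, Proposition
\ref{prop:build} applies with $J_i=0$. For $\theta\in\Theta$ the function $H_i$
is $\theta$-integrable, so the ergodic theorem gives
$\limsup_NL_N(\bu)\le\chi_i(\theta)$ $\theta$-a.s. Letting $i\to\infty$ completes
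the proof. \qed

\subsection{Proof of Theorem \ref{thm:closed}}\label{sec:pfclosed}

The implication $1\Rightarrow2$ is Fatou's lemma. If condition 2 holds, $W$ is
carried by $\Theta_\nu$, and $\mu$ is the barycenter of $W$, then Lemma
\ref{lem:bayes} and Fatou's lemma give
\[
 \Ls(\mu)\le\limsup_N\int\E_\theta[L_N(\bu^\nu)]\,W(d\theta)\le\int V\,dW.
\]
It remains to prove $3\Rightarrow1$. The first lemma says that under a prior,
the observation law can be learned at no cost.

\begin{lemma}\label{lem:learn}
Let $W$ be a probability on $\cP_e$ with barycenter $\mu$. Let $\pi$ be the law
of $\theta_Y$ under $W$, and let $\mu_\nu$ be the barycenter of the conditional
law $W(\,\cdot\,|\,\theta_Y=\nu)$. Then
\[
 \Ls(\mu)\le\int\Ls(\mu_\nu)\,\pi(d\nu).
\]
\end{lemma}

\begin{proof}
Generate $\omega\sim\mu$ by drawing $\nu\sim\pi$ and then $\omega\sim\mu_\nu$.
Choose plans $g_1,g_2,\dots$ whose costs are uniformly dense among the costs of
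all plans. Fix $\varepsilon>0$, and let $i(\nu)$ be the first index with
$\mu_\nu(f_{g_i})<\Ls(\mu_\nu)+\varepsilon$. This is a measurable function of
$\nu$.

Suppose that the decisions are i.i.d.\ with law $\lambda$. Given $\nu$, the
sequence $(u_k,Y_k)$ agrees after the first reset with a process of ergodic law
$\nu$. By the ergodic theorem, $\nu$ is almost surely a function of this
sequence. So there are $n$ and a function $\hat\imath$ of its first $n$ terms
such that $\hat\imath\ne i(\nu)$ with probability less than $\varepsilon$.

Let $\bu$ be the strategy that takes random decisions for $n$ steps, resets, and
then repeats $g_{\hat\imath}$ forever. With probability at least $1-\varepsilon$
it coincides with the procedure that repeats $g_{i(\nu)}$ instead. Given $\nu$,
the mean loss of the latter tends to $\mu_\nu(f_{g_{i(\nu)}})$, by stationarity
of $\mu_\nu$. Thus
$\limsup_N\E_\mu[L_N(\bu)]\le\int\Ls(\mu_\nu)\,\pi(d\nu)+2\varepsilon$, and Lemma
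\ref{lem:bayes} completes the proof.
\end{proof}

The next two lemmas explain the role of closedness. The second is a standard
property of Choquet simplices \cite[Chapter II]{Alf71}; we include the short
proof.

\begin{lemma}\label{lem:face}
If $\Theta$ is closed, then $K=\{\mu\in\cP:W_\mu(\Theta)=1\}$ is a compact convex
set. It is a face of $\cP$: if $t\mu+(1-t)\mu'\in K$ with $0<t<1$, then
$\mu,\mu'\in K$.
\end{lemma}

\begin{proof}
Let $\bar\Theta$ be the weak closure of $\Theta$. Definition \ref{def:closed}
implies $\Theta=\bar\Theta\cap\cP_e$, so $\Theta$ is a Borel set. As
$\mu\mapsto W_\mu$ is affine, $K$ is convex and is a face. Let $\mu_j\in K$
converge to $\mu$. A limit point $\pi$ of the measures $W_{\mu_j}$ is carried by
$\bar\Theta$ and has barycenter $\mu$. Hence
$W_\mu(\Theta)=\int W_\eta(\Theta)\,\pi(d\eta)=1$.
\end{proof}

\begin{lemma}\label{lem:harm}
Let $w:\cP\to\mathbb R$ be bounded, concave and lower semicontinuous. Then
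$\bar w(\mu)=\int w\,dW_\mu$ is affine and lower semicontinuous, and
$\bar w\le w$.
\end{lemma}

\begin{proof}
Clearly $\bar w$ is affine. Approximate $W_\mu$ weakly by finitely supported
measures with the same barycenter: partition $\cP$ into small Borel sets, and
move the mass of each set to its barycenter. Concavity and lower semicontinuity
then give $\bar w(\mu)\le w(\mu)$.

Now let $\mu_j\to\mu$. It suffices to consider subsequences along which
$W_{\mu_j}$ converges to some $\pi$. This measure has barycenter $\mu$, so that
$W_\mu=\int W_\eta\,\pi(d\eta)$. Therefore
\[
 \liminf_j\bar w(\mu_j)\ge\int w\,d\pi\ge\int\bar w\,d\pi=\bar w(\mu).\qedhere
\]
\end{proof}

Assume condition 3. Finite unions of closed classes are closed, so we can write
$\Theta$ as the union of an increasing sequence of closed classes $\Theta^n$. Let
$K_n$ be the corresponding faces. Let $\varphi_1,\varphi_2,\dots$ be dense in the
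family $\mathcal C$ that defines $V$. Put $c=1+\|\varphi_1\|_\infty$ and
\[
 w_n(\mu)=\begin{cases}\min_{i\le n}\mu(\varphi_i)&\text{if }\mu\in K_n,\\
 c&\text{if }\mu\notin K_n.\end{cases}
\]
Then $w_n\le c$. The function $w_n$ is lower semicontinuous because $K_n$ is
compact, and it is concave because $K_n$ is a face. By Lemma \ref{lem:harm},
$\chi_n=\bar w_n$ is bounded, affine and lower semicontinuous. The sequence
$(\chi_n)$ decreases, and $\chi_n(\theta)=w_n(\theta)\to V(\theta)$ for
$\theta\in\Theta$.

We claim that $\chi_n\ge\Ls$. First let $\mu\in K_n$. Apply Lemma \ref{lem:learn}
to $W_\mu$, and then condition 3 to its conditional laws on the fibers. This
gives
\begin{equation}\label{eq:bayesineq}
 \Ls(\mu)\le\int V\,dW_\mu\le\chi_n(\mu)\qquad(\mu\in K_n).
\end{equation}
For general $\mu$, put $t=W_\mu(\Theta^n)$. If $t=0$, then
$\chi_n(\mu)=c\ge\Ls(\mu)$. Otherwise, let $\mu'\in K_n$ be the barycenter of
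$W_\mu(\,\cdot\,|\,\Theta^n)$. Since every plan has cost at most one,
\[
 \Ls(\mu)\le t\Ls(\mu')+(1-t)\le t\chi_n(\mu')+(1-t)c=\chi_n(\mu).
\]
This proves the claim. Theorem \ref{thm:master} now provides a continuous
strategy that attains $V$ on $\Theta$. \qed

\medskip
To prove Remark \ref{rem:indiv}, take $\Theta^n=\cP_e$, so that $K_n=\cP$. Then
$\chi_n(\mu)\le w_n(\mu)\le\mu(\varphi_i)$ for $n\ge i$, and we may apply
Proposition \ref{prop:build} with $H_i=\varphi_i$ and $J_i=0$.

\subsection{Proof of Theorem \ref{thm:main}}

The equivalence is Theorem \ref{thm:closed} with $V=\Ls$. We must still arrange
that $L_N(\bu)$ converges. Keep the notation of the previous proof.

The inequality $\int\Ls\,dW_\mu\le\Ls(\mu)$ holds for every $\mu\in\cP$, by the
definition of $\Ls$ as an infimum. By \eqref{eq:bayesineq}, equality holds on
$K_i$. So $\Ls$ is affine on $K_i$. It is also nonnegative and upper
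semicontinuous, and $K_i$ is a compact face. It follows that
$-\Ls\mathbf 1_{K_i}$ is concave and lower semicontinuous on $\cP$. Lemmas
\ref{lem:harm} and \ref{lem:lift} give an upper semicontinuous function $J_i$
with
\[
 \mu(J_i)=\int\Ls\,\mathbf 1_{K_i}\,dW_\mu\le\Ls(\mu)\qquad(\mu\in\cP).
\]
Apply Proposition \ref{prop:build} with these $J_i$, and with $H_i$ representing
$\chi_i$. For $\theta\in\Theta^i$ we have $\theta(J_i)=\Ls(\theta)$. The ergodic
theorem now gives $\liminf_NL_N(\bu)\ge\Ls(\theta)$ a.s., in addition to the
upper bound. \qed

\subsection{Proof of Corollaries \ref{cor:minimax} and \ref{cor:all}}

We begin with Corollary \ref{cor:minimax}. The set $K$ is compact and convex, the
map $\mu\mapsto\mu_Y$ is continuous and affine, and $\Ls$ is concave and upper
semicontinuous. It follows that $V(\mu)=\bar L(\mu_Y)$ is concave and upper
semicontinuous on $K$. By the Hahn--Banach theorem, it is the infimum of the
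functions $\mu\mapsto\mu(\varphi)$, $\varphi\in C(\Omega)$, that dominate it on
$K$. So $V$ is a benchmark. If $W$ is carried by $\Theta_\nu$, its barycenter
$\mu$ lies in $K$ and has $\mu_Y=\nu$. Thus
$\Ls(\mu)\le\bar L(\nu)=\int V\,dW$, and Theorem \ref{thm:closed} gives the first
claim.

For the second, let $\mu\in K$ satisfy $\mu_Y=\nu$. As $\nu$ is ergodic and
$\nu=\int\theta_Y\,W_\mu(d\theta)$, the measure $W_\mu$ is carried by
$\Theta_\nu$. Lemma \ref{lem:bayes} and Fatou's lemma give
\[
 \Ls(\mu)\le\int\limsup_N\E_\theta[L_N(\bv)]\,W_\mu(d\theta),
\]
and it remains to take the supremum over $\mu$.

We turn to Corollary \ref{cor:all}. If the fibers are single models, condition 3
of Theorem \ref{thm:closed} is trivial for $V=\Ls$. Conversely, suppose that
$\theta\ne\theta'$ lie in the same fiber. Choose a continuous
$\varphi:\Omega\to[0,1]$ with $\theta(\varphi)\ne\theta'(\varphi)$, and take
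$U=[0,1]$ and $\ell(u,\omega)=(u-\varphi(\omega))^2$. Let
$v_k=\E_\theta[\varphi\circ T^k\,|\,Y_1,\dots,Y_{k-1}]$. For any strategy $\bu$,
\[
 \E_\theta[L_N(\bu)]=\E_\theta[L_N(\bv)]
 +\frac1N\sum_{k=1}^N\E_\theta[(u_k-v_k)^2].
\]
If $\bu$ is universal, the last term tends to zero by Lemma \ref{lem:bayes}.
Hence $\frac1N\sum_{k\le N}\E_\theta[u_k]\to\theta(\varphi)$, and likewise for
$\theta'$. This is impossible, since $u_k$ has the same law in both models. \qed

\subsection{Proof of Theorem \ref{thm:memoryless}}\label{sec:pfmem}

The implication $4\Rightarrow3$ is trivial. We show that conditions 2 and 3 fail
when condition 1 fails, and that condition 1 implies 2 and 4.

Suppose that condition 1 fails at $q$. The sets of minimizers are compact, so
there are finitely many $p_1,\dots,p_r$ with $p_i\Phi=q$ that have no common
minimizer. Thus
\[
 \alpha:=\frac1r\sum_{i=1}^r\min_ul(u,p_i)
 <\min_u\frac1r\sum_{i=1}^rl(u,p_i)=:\beta.
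\]
Let $\theta_i$ be the model with i.i.d.\ input of law $p_i$. In each of these
models $u_k$ is independent of $X_k$, and its law does not depend on $i$. So
every strategy has $\frac1r\sum_i\E_{\theta_i}[L_N]\ge\beta$, whereas
$\frac1r\sum_i\Ls(\theta_i)=\alpha$. Hence condition 2 fails.

Next let $\tau$ be uniform on $\mathbb Z/r\mathbb Z$ and, given $\tau$, let the
$X_k$ be independent with laws $p_{k+\tau}$, where indices are taken modulo $r$.
This input is stationary and ergodic. The observations are i.i.d.\ with law $q$
and are independent of $\tau$. So $X_k$ has conditional law $\frac1r\sum_ip_i$
given the past observations, and every strategy has $\E[L_N]\ge\beta$. On the
other hand, the periodic strategy that plays a minimizer for $p_{k+s}$ at time
$k$ has $L_N\to\alpha$ a.s.\ on $\{\tau=s\}$. Comparing with these $r$
strategies, we see that a pathwise optimal strategy would have
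$\limsup_NL_N\le\alpha$ a.s. This contradicts $\E[L_N]\ge\beta$, so condition 3
fails.

From now on assume condition 1. We first put it in a stable form. Fix
$\varepsilon>0$. There are finitely many open convex sets $O_j$ of probabilities
on $F$, which cover the range of $p\mapsto p\Phi$, and decisions $a_j$, such that
\begin{equation}\label{eq:cover}
 l(a_j,p)\le\min_ul(u,p)+\varepsilon\qquad\text{whenever }p\Phi\in\bar O_j.
\end{equation}
Indeed, let $a$ be a common minimizer for $q$. If $p_n\Phi\to q$, then every
limit point $p$ of $(p_n)$ has $p\Phi=q$, so that
$l(a,p_n)-\min_ul(u,p_n)\to0$. Thus \eqref{eq:cover} holds for a small convex
neighborhood of $q$, and we can pass to a finite subcover. Let $j(q)$ be the
first index with $q\in O_j$, and put $a^\varepsilon(q)=a_{j(q)}$.

Given the observation law $\nu$, let $\hat q_k$ be the conditional law of $Y_k$
given $Y_1,\dots,Y_{k-1}$, and play $u_k=a^{1/k}(\hat q_k)$. In every model of
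the fiber, the conditional law $\hat p_k$ of $X_k$ given these observations
satisfies $\hat p_k\Phi=\hat q_k$. By \eqref{eq:cover}, the decision $u_k$
minimizes the conditional loss to within $1/k$. So $\Theta_\Phi$ is identifiable.
It is closed by Lemma \ref{lem:channel}, and Theorem \ref{thm:main} gives
condition 2.

Condition 4 follows from condition 2 and the next lemma.

\begin{lemma}
Under condition 1, $\liminf_NL_N(\bv)\ge\Ls(\theta)$ $\theta$-a.s.\ for every
$\theta\in\Theta_\Phi$ and every strategy $\bv$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $q_k$ be the conditional law of $Y_k$ given the
infinite past $(Y_i)_{i<k}$. This is a stationary sequence with values in the
range of $p\mapsto p\Phi$. Partition $U$ into finitely many Borel cells, on each
of which $l(\,\cdot\,,x)$ varies by at most $\varepsilon$ for every $x$. Let
$c_k$ be the pair formed by $j(q_k)$ and the cell that contains $v_k$. It takes
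finitely many values, and is a function of the seed and of $(Y_i)_{i<k}$.

For each value $c$ and each $\psi\in C(F)$, the law of large numbers for bounded
martingale differences gives
\[
 \frac1N\sum_{k=1}^N\mathbf 1_{c_k=c}\{\psi(Y_k)-q_k(\psi)\}\to0,\qquad
 \frac1N\sum_{k=1}^N\mathbf 1_{c_k=c}\{\psi(Y_k)-\Phi\psi(X_k)\}\to0
 \quad\text{a.s.}
\]
For the first limit we use the filtration generated by the seed and the
observations. For the second we adjoin the whole signal $X$. Fix an outcome for
which both limits hold for all $c$ and for a countable dense set of $\psi$.

Consider any subsequence of times along which, for each $c$, the measures
$\frac1N\sum_{k\le N}\mathbf 1_{c_k=c}\,\delta_{X_k}$ converge to $t_cp_c$, where
$t_c\ge0$ and $p_c$ is a probability. Suppose that $t_c>0$, and let $j$ be the
first entry of $c$. The two limits show that $p_c\Phi$ is a limit of averages of
measures $q_k\in O_j$. By convexity, $p_c\Phi\in\bar O_j$. So $a_j$ is
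$\varepsilon$-optimal for $p_c$ by \eqref{eq:cover}. At the times with $c_k=c$,
the loss of $v_k$ is within $\varepsilon$ of the loss of a fixed decision.
Summing over $c$, and using that every subsequence has a further subsequence of
this kind, we obtain
\[
 \liminf_{N\to\infty}\frac1N\sum_{k=1}^N
 \{l(v_k,X_k)-l(a^\varepsilon(q_k),X_k)\}\ge-2\varepsilon.
\]
By the ergodic theorem, the average of $l(a^\varepsilon(q_k),X_k)$ tends a.s.\ to
$\E_\theta[l(a^\varepsilon(q_0),X_0)]$. The decision $a^\varepsilon(q_0)$ is a
limit in probability of decisions based on finitely many past observations. By
Lemma \ref{lem:bayes}, this expectation is therefore at least $\Ls(\theta)$.
Letting $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\end{document}
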